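# Pairwise generating sets and covers of finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a non-cyclic finite group $G$, let $\sigma(G)$ be the least number of proper subgroups with union $G$, and let $\omega(G)$ be the greatest number of elements any two of which generate $G$. Blackburn asked whether $\omega(S)/\sigma(S)\to 1$ as $S$ runs over the non-abelian finite simple groups. We prove this for the groups of Lie type, and determine both numbers asymptotically. Together with known results, this leaves only the alternating groups of prime degree $(q^d-1)/(q-1)$. We also show that a rate of convergence obtained by Lucchini and Maróti for several families fails in general. The main proof rests on elements whose largest maximal overgroups are pairwise non-conjugate.

## 1. Introduction

Let $G$ be a non-cyclic finite group. A *cover* of $G$ is a set of proper subgroups with union $G$, and a subset of $G$ is *pairwise generating* if any two of its elements generate $G$. Write $\sigma(G)$ for the smallest size of a cover, and $\omega(G)$ for the largest size of a pairwise generating set. A proper subgroup contains at most one element of such a set, so $\omega(G)\le\sigma(G)$. The number $\omega(G)$ is the clique number of the generating graph of $G$, and the chromatic number of this graph lies between $\omega(G)$ and $\sigma(G)$.

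Blackburn [3] proved that $\omega(\mathrm S_n)=\sigma(\mathrm S_n)$ for large odd $n$. He asked whether $\omega(S)/\sigma(S)$ tends to $1$ as the order of the non-abelian simple group $S$ tends to infinity. Exact formulae for linear groups of dimension at least $12$ were found in [5].

Call a prime *projective* if it equals $(q^d-1)/(q-1)$ for a prime power $q$ and some $d\geq2$, and let $P(S)$ be the least index of a proper subgroup of $S$. Lucchini and Maróti [21] showed that there is a constant $c$ with
$$\omega(S)\geq(1-c/P(S))\,\sigma(S) \tag{1.1}$$
for the linear, Suzuki and Ree groups, and for the alternating groups whose degree is neither a multiple of $4$ nor a projective prime. Fumagalli, Garonzi and Gheri [10] answered Blackburn's question positively for all alternating groups of composite degree. To our knowledge, it has remained open for the other families of Lie type. We settle all of these.

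**Theorem 1.** *Let $S$ range over the non-abelian finite simple groups other than the groups $\mathrm A_p$ with $p$ a projective prime. Then $\omega(S)/\sigma(S)\to1$ as $|S|\to\infty$.*

We do not decide the question for the excluded groups. It is not known whether there are infinitely many of them (see [16]). By Theorem 1, a negative answer to Blackburn's question would prove that there are.

We shall deduce Theorem 1 from the following more precise result. Simple groups are named as in the ATLAS.

**Theorem 2.** *Let $S$ be a finite simple group of Lie type, and let $\mathcal C(S)$ be the set of subgroups given in Table 1 or Table 2. Then $\omega(S)\sim\sigma(S)\sim|\mathcal C(S)|$ as $|S|\to\infty$.*

For example, both numbers are asymptotic to $q^{16}/4$ for $\mathrm O_8^+(q)$, and to $q^{70}/2$ for $\mathrm E_7(q)$. In two families we obtain equality.

**Theorem 3.**

1. *If $S=\mathrm S_{2m}(q)$ with $q$ even and $m\geq3$, and $|S|$ is sufficiently large, then $\omega(S)=\sigma(S)=q^{2m}$.*
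2. *If $S=\mathrm O_{2m+1}(q)$ with $q$ odd, and $m$ is sufficiently large, then $\omega(S)=\sigma(S)=(q^{2m+1}-1)/(q-1)$.*

It is natural to ask whether (1.1) holds for all simple groups. It does not.

**Theorem 4.** *Let $S=\mathrm U_4(q)$, with $q\geq4$ even. Then $\sigma(S)-\omega(S)\geq(q^3-2q-1)/2$. Consequently, $P(S)\,(1-\omega(S)/\sigma(S))\to\infty$ as $q\to\infty$.*

Our starting point is an idea of Freedman, Lucchini, Nemmi and Roney-Dougal [8, Theorem 4]. In their study of minimal generating sets, they showed that all but three non-abelian simple groups have an element whose maximal overgroups are pairwise non-conjugate. This is also the property that Blackburn's question requires. If $s$ lies in $f\geq1$ conjugates of a maximal subgroup $K$, then a pairwise generating set contains at most $|S:K|/f$ conjugates of $s$. So these can match a cover that uses the whole class of $K$ only if $f=1$.

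We show that the elements which are most expensive to cover can be chosen with $f=1$ for all their maximal overgroups of small index. In many families the elements of [8] serve, and in the others we construct further ones. The use of random choices to build pairwise generating sets goes back to [3].

In Section 2 we turn such elements into pairwise generating sets. Theorems 1, 2 and 3 are proved in Section 3, and Theorem 4 in Section 4. Several of the results that we cite depend on the classification of finite simple groups.

## 2. Pairwise generating sets from non-conjugate maximal subgroups

Let $S$ be a simple group of Lie type over $\mathbb F_q$, of untwisted rank $r$, and put $Q:=q^r$. For $s\in S$, let $\mathcal M(s)$ be the set of maximal subgroups of $S$ containing $s$.

Asymptotic statements refer to a sequence of groups with $|S|\to\infty$, so that $Q\to\infty$. Passing to a subsequence, we may assume that the groups belong to one row of Table 1 or 2, and that $r$ is constant or tends to infinity. We write $x\asymp y$ if $x/y$ lies between two positive constants.

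**Lemma 2.1.** *If $X\subseteq S$ and $|X|\geq Q^{-o(1)}|S|$, then some $s\in X$ satisfies $|\mathcal M(s)|=Q^{o(1)}$.*

*Proof.* By [12, Theorem 1.2], the number $h$ of conjugacy classes of maximal subgroups of $S$ is less than $c_1r^6+c_2r\log\log q$, for absolute constants $c_1,c_2$. So $h=Q^{o(1)}$. Maximal subgroups of $S$ are self-normalising, so $\sum_{x\in S}|\mathcal M(x)|=h|S|$. Hence some $s\in X$ has $|\mathcal M(s)|\le h|S|/|X|$. ∎

We need a case of the Pippenger–Spencer Theorem [23]. This form, with no regularity hypothesis, is contained in [17].

**Theorem 2.2.** *For each $\eta>0$ there exists $\Delta_0$ with the following property. Let $\Delta\geq\Delta_0$, and let $\mathcal H$ be a family of $3$-sets such that any two share at most one point, and no point lies in more than $\Delta$ of them. Then $\mathcal H$ is the union of at most $(1+\eta)\Delta$ subfamilies, each consisting of pairwise disjoint sets.*

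**Definition 2.3.** Let $\mathcal F$ be a union of conjugacy classes of maximal subgroups of $S$. Let $s_1,\dots,s_k\in S$ have positive weights $w_1,\dots,w_k$, with sum $W$. These data form a *packing of weight $W$* if the following hold, uniformly in $i$, for some constant $c>0$.

- **(P1)** The element $s_i$ lies in one, two or three members of $\mathcal F$, and these are pairwise non-conjugate. If there is more than one, then the soluble residual of each is a non-trivial central product of quasisimple groups whose orders tend to infinity.
- **(P2)** We have $|\mathcal M(s_i)|=Q^{o(1)}$, and each subgroup in $\mathcal M(s_i)\setminus\mathcal F$ has index at least $WQ^c$.
- **(P3)** For each conjugacy class $\mathcal K\subseteq\mathcal F$, the elements $s_i$ that lie in a member of $\mathcal K$ have total weight at most $|\mathcal K|$.

**Proposition 2.4.** *Suppose that $S$ has a packing of weight $W$.*

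1. *We have $\omega(S)\geq(1-o(1))W$.*
2. *If each $s_i$ lies in just one member of $\mathcal F$, and equality always holds in (P3), then $\omega(S)\geq|\mathcal F|$ for large $|S|$.*

*Proof.* Let $X$ be the union of the classes $s_i^S$. Define a conjugation-invariant measure on $S$, with support $X$, by
$$t(A):=\sum_i w_i\,\frac{|s_i^S\cap A|}{|s_i^S|}.$$
If $K$ is maximal and $s_i$ lies in $f_i$ conjugates of $K$, then double counting gives
$$t(K)=\frac1{|S:K|}\sum_i w_if_i. \tag{2.1}$$
In particular, $t(K)\le1$ for $K\in\mathcal F$, by (P1) and (P3).

For $x\in X$, let $B(x)$ be the union of the subgroups in $\mathcal M(x)\setminus\mathcal F$, together with all intersections of two distinct members of $\mathcal M(x)\cap\mathcal F$. We claim that
$$\delta:=\max_{x\in X}t(B(x))\to0.$$
By (2.1) and (P2), the subgroups in $\mathcal M(x)\setminus\mathcal F$ contribute at most $Q^{-c+o(1)}$.

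Now let $K,L\in\mathcal M(x)\cap\mathcal F$ be distinct. There are $|K:K\cap L|$ conjugates of $L$ under $K$. Their intersections with $K$ have equal measure, and by (P1) no element of $X$ lies in two of them. Hence $t(K\cap L)\le|K:K\cap L|^{-1}$, and similarly with $K$ and $L$ interchanged.

If both indices were bounded along a subsequence, then (P1) would force the soluble residuals $K^\infty$ and $L^\infty$ to lie in $K\cap L$. Then $K^\infty=L^\infty$ would be normal in $\langle K,L\rangle=S$, which is impossible. This proves the claim.

(1) Fix $\eta\in(0,1)$, and a constant $\lambda\geq\max\{\Delta_0,4\eta^{-3}\}$. Choose $\lceil\lambda W\rceil$ elements $x_j$ independently, with distribution $t/W$. Call the index $j$ *good* if no other sample lies in $B(x_j)$, and each $K\in\mathcal M(x_j)\cap\mathcal F$ contains at most $(1+\eta)\lambda$ other samples.

Given $x_j$, the number of other samples in such a $K$ has mean and variance at most $\lambda$. By Chebyshev's inequality, $j$ fails to be good with probability at most $\lambda\delta+3/(\eta^2\lambda)$. This is at most $\eta$ for large $|S|$, so some outcome has at least $(1-\eta)\lambda W$ good indices.

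For each good $j$, extend $\mathcal M(x_j)\cap\mathcal F$ to a $3$-set, using new points that occur in no other set. Any two of these sets share at most one point, and no point lies in more than $\Delta:=(1+2\eta)\lambda$ of them. By Theorem 2.2, there are at least
$$\frac{(1-\eta)W}{(1+\eta)(1+2\eta)}$$
pairwise disjoint sets among them. No two of the corresponding samples lie in a common member of $\mathcal F$. By goodness, no two lie in any other maximal subgroup. So they are pairwise generating, and (1) follows as $\eta$ is arbitrary.

(2) Here the sets $X\cap K$, for $K\in\mathcal F$, are disjoint and have measure $1$. Choose $x_K\in X\cap K$ independently according to $t$. For $K\ne L$, let $A_{K,L}$ be the event that $\langle x_K,x_L\rangle\neq S$. This implies that $x_L\in B(x_K)$, so $\sum_L\Pr(A_{K,L})\le\delta$ for each $K$.

Each event is mutually independent of the events that share no index with it, and the remaining events have total probability at most $2\delta$. The asymmetric Lovász Local Lemma [22, Chapter 19] applies when each probability is at most $1/8$ and each such total is at most $1/4$. Thus, once $\delta\le1/8$, there is a choice for which none of the events occurs. ∎

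## 3. Covers and pairwise generating sets have asymptotically equal size

Call a set of proper subgroups of $S$ *negligible* if its size is $o(|\mathcal C(S)|)$. By Proposition 2.4, Theorem 2 follows from two assertions:

- $\mathcal C(S)$ and a negligible set together cover $S$;
- $S$ has a packing of weight $(1-o(1))|\mathcal C(S)|$.

We verify these family by family, always assuming that $|S|$ is large.

### 3.1. Alternating and exceptional groups

*Proof of Theorem 1 (assuming Theorem 2).* By [10], $\omega(\mathrm A_n)/\sigma(\mathrm A_n)\to1$ for composite $n$. The remaining case is known [21], but the argument is short.

Let $p>23$ be a prime that is not projective. Every proper transitive subgroup of $\mathrm A_p$ has a normal Sylow $p$-subgroup (see [16]). So generators of the $(p-2)!$ Sylow $p$-subgroups form a pairwise generating set. These subgroups and fewer than $2^p$ set stabilisers cover $\mathrm A_p$, so the ratio tends to $1$. ∎

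In Table 1, $\Phi_i$ is the $i$-th cyclotomic polynomial evaluated at $q$. A sign $\pm$, or a list of two orders, means that both elements are used. For each $s$, the set $\mathcal C(S)$ contains one conjugacy class of subgroups. In $\mathrm G_2(3^e)$ and $\mathrm F_4(2^e)$ there are two classes of each listed shape, and we take the one given by long roots. The last column bounds the number of further subgroups that our cover needs.

**Table 1.** The set $\mathcal C(S)$ for exceptional groups.

| $S$ | Order of $s$ | $\mathcal C(S)$ | Size, up to $\asymp$ | Others |
|---|---|---|---|---|
| ${}^2\mathrm B_2(q)$ | $q\pm\sqrt{2q}+1$ | $\langle s\rangle.4$ | $q^4$ | $O(q^2)$ |
| ${}^2\mathrm G_2(q)$ | $q\pm\sqrt{3q}+1$ | $\langle s\rangle.6$ | $q^6$ | $O(q^4)$ |
| ${}^2\mathrm F_4(q)$ | $q^2+q+1\pm\sqrt{2q}(q+1)$ | $\langle s\rangle.12$ | $q^{24}$ | $O(q^{18})$ |
| ${}^3\mathrm D_4(q)$ | $\Phi_{12}$ | $\langle s\rangle.4$ | $q^{24}$ | $O(q^{18})$ |
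| $\mathrm G_2(q)$ | $q^2\pm q+1$ | $\mathrm{SL}_3^\pm(q).2$ | $q^6$ | $O(q^5)$ |
| $\mathrm F_4(q)$ | $\Phi_{12}$ | ${}^3\mathrm D_4(q).3$ | $q^{24}$ | $O(q^{20})$ |
| $\mathrm E_6^\varepsilon(q)$ | $(q^6+\varepsilon q^3+1)/(3,q-\varepsilon)$ | type $\mathrm A_2^\varepsilon(q^3).3$ | $q^{54}$ | $O(q^{48})$ |
| $\mathrm E_7(q)$ | divides $q^7+1$ | type ${}^2\mathrm A_7(q).2$ | $q^{70}$ | $O(q^{64})$ |
| $\mathrm E_8(q)$ | $\Phi_{15},\ \Phi_{30}$ | $\langle s\rangle.30$ | $q^{240}$ | $O(q^{238})$ |

**Proposition 3.1.** *Theorem 2 holds for the exceptional groups.*

*Proof.* We first construct the cover. By the Borel–Tits Theorem, each non-semisimple element lies in a maximal parabolic subgroup. So it remains to cover the maximal tori. These are listed in [18], and the subgroups that we use are described in [20].

In the first four rows, each maximal torus lies in a parabolic subgroup, a conjugate of some $\langle s\rangle$, or one of the following:

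- $2\times\mathrm L_2(q)$, in ${}^2\mathrm G_2(q)$;
- $\mathrm{SU}_3(q)$ or ${}^2\mathrm B_2(q)^2$, in ${}^2\mathrm F_4(q)$;
- a subgroup of type $\mathrm A_1(q)\mathrm A_1(q^3)$ or $\mathrm A_2^\pm(q)T_2$, in ${}^3\mathrm D_4(q)$.

In the other rows, a maximal torus corresponds to an element $w$ of the Weyl group. If $w$ stabilises a closed subsystem with $k$ roots, then the torus lies in the corresponding subgroup of maximal rank, whose order is $\asymp q^{r+k}$. We use Carter's list [6] of the classes of $w$.

- In $\mathrm G_2(q)$, the long roots give an overgroup $\mathrm{SL}_3^\pm(q)$.
- In $\mathrm F_4(q)$, they give an overgroup of type $\mathrm D_4(q)$, ${}^2\mathrm D_4(q)$ or ${}^3\mathrm D_4(q)$. The first two lie in $\mathrm B_4(q)$.
- In $\mathrm E_6^\varepsilon(q)$, either $w$ lies in a reflection subgroup of type $D_5$ or $A_5A_1$, or its characteristic polynomial is $\Phi_3^3$, $\Phi_3\Phi_6^2$, $\Phi_3\Phi_{12}$ or $\Phi_9$. The first three polynomials give tori of ${}^3\mathrm D_4(q)T_2$, and the last gives $\langle s\rangle$.
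- In $\mathrm E_7(q)$, one of $\pm w$ has eigenvalue $1$. If $w$ does, then the torus lies in a parabolic subgroup. Otherwise $-w$ lies in a maximal parabolic subgroup of the Weyl group, and hence in a reflection subgroup of type $E_6$, $D_6A_1$ or $A_7$. The last case gives a member of $\mathcal C(S)$.
- In $\mathrm E_8(q)$, either one of $\pm w$ lies in a proper reflection subgroup, or $w$ has characteristic polynomial $\Phi_{24}$, $\Phi_{20}$, $\Phi_{12}^2$, $\Phi_{15}$ or $\Phi_{30}$. The first three polynomials give tori in subgroups of type ${}^2\mathrm A_2(q^4)$, ${}^2\mathrm A_4(q^2)$ and ${}^3\mathrm D_4(q)^2$, respectively.

This gives the last column of Table 1.

We now construct the packing. Suppose first that $S\neq\mathrm E_7(q)$. The maximal overgroups of the listed elements are determined in [24], [11, §6], [13, Table 6] and [14, Theorem 2.1]. Each $s$ lies in a unique maximal subgroup, of the listed shape, except in $\mathrm G_2(3^e)$ and $\mathrm F_4(2^e)$. There it lies in exactly two, one from each class (compare [8, Proposition 2.7]). Let $\mathcal F$ consist of the conjugates of these subgroups, and give each $s$ the weight $|S:K|$, where $K\in\mathcal M(s)$. This is a packing of weight $|\mathcal C(S)|$.

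Finally, let $S=\mathrm E_7(q)$, with $q=p^f$ and $p$ prime. Let $K\in\mathcal C(S)$, let $T\le K$ be a maximal torus of order $(q^7+1)/(2,q-1)$, and let $\ell$ be a primitive prime divisor of $p^{14f}-1$. The Sylow $\ell$-subgroups of $S$ are cyclic, and the subgroup of $T$ of order $\ell$ has normaliser $T.14\le K$. Hence that subgroup lies in only one conjugate of $K$, by [8, Lemma 2.2(i)].

The conjugates of the elements of $T$ of order divisible by $\ell$ form a proportion at least $1/28$ of $S$. By Lemma 2.1, one of them, $s$, has $|\mathcal M(s)|=Q^{o(1)}$. By [1], a maximal subgroup of index at most $q^{71}$ is parabolic, or has type $\mathrm E_6^\pm(q)T_1$, $\mathrm D_6(q)\mathrm A_1(q)$, $\mathrm A_7^\pm(q)$ or $\mathrm E_7(q^{1/2})$. Among these, only the conjugates of $K$ have order divisible by $\ell$. So $\mathcal F=\mathcal C(S)$ and the element $s$ give a packing of weight $|\mathcal C(S)|$. ∎

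### 3.2. Preliminary results on classical groups

Let $S$ be classical, with natural module $V$ of dimension $n$ and corresponding quasisimple matrix group $\tilde S$. When discussing the action on $V$, we identify an element of $S$ with a preimage in $\tilde S$. We take $n\geq3$, $4$ or $7$ in the unitary, symplectic or orthogonal case, respectively. In the last two cases we put $m:=\lfloor n/2\rfloor$, and we take $q$ odd for $\mathrm O_{2m+1}(q)$. For the types, orders, conjugacy and maximality of geometric subgroups we use [19] and [4].

A *block of size $a$* is a non-degenerate subspace of $V$ that has

- odd dimension $a$, if $S$ is unitary;
- dimension $2a$, if $S$ is symplectic;
- dimension $2a$ and minus type, if $S$ is orthogonal.

A block can be identified with $\mathbb F_{q^{2a}}$ so that the adjoint of multiplication by $\lambda$ is multiplication by $\lambda^{q^a}$. The elements of order dividing $q^a+1$ then act as isometries, and form a *Singer subgroup*. Apart from those of $1$-dimensional orthogonal spaces, all irreducible isometries of non-degenerate spaces arise in this way [15].

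**Lemma 3.2.** *Suppose that $S$ is not linear, and that $g\in S$ stabilises no non-zero totally singular subspace. If $S$ is orthogonal, suppose also that $g$ stabilises no $1$-space. Then $V$ is an orthogonal sum of blocks on which $g$ acts irreducibly. If $S=\mathrm O_{2m}^\varepsilon(q)$, then the number of blocks is even exactly when $\varepsilon=+$.*

*Proof.* A minimal invariant subspace is non-degenerate, and hence is a block. Now repeat the argument in its orthogonal complement. The last statement holds because the type of a quadratic space is multiplicative. ∎

If $S$ is $\mathrm U_n(q)$ with $n$ even, $\mathrm S_{2m}(q)$ or $\mathrm O_{2m}^+(q)$, let $\mathcal R_a$ be the conjugacy class of stabilisers of unordered decompositions $V=V_1\perp V_2$ into blocks of sizes $a\le b$.

In Table 2, $k_0$ is the least prime divisor of $n$, and a type stands for all subgroups of that type. For $m$ even, $\mathcal E_1$ and $\mathcal E_2$ are the two classes of subgroups of type $\mathrm{GO}_m^+(q^2)$ in $\mathrm O^+_{2m}(q)$. They have equal size.

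**Table 2.** The set $\mathcal C(S)$ for classical groups.

| $S$ | Conditions | $\mathcal C(S)$ |
|---|---|---|
| $\mathrm L_n(q)$ | | $\mathrm{GL}_{n/k_0}(q^{k_0})$ |
| $\mathrm U_n(q)$ | $n$ odd | $\mathrm{GU}_{n/k_0}(q^{k_0})$ |
| | $n$ even | all $\mathcal R_a$ |
| $\mathrm S_{2m}(q)$ | $q$ even | $\mathrm{GO}_{2m}^+(q)$ and $\mathrm{GO}_{2m}^-(q)$ |
| | $q$ odd, $m=3$ | $\mathrm{Sp}_2(q^3)$ |
| | $q$ odd, $m\geq5$ odd | $\mathrm{GU}_m(q)$ |
| | $q$ odd, $m$ even | $\mathrm{Sp}_m(q^2)$, and all $\mathcal R_a$ with $a$ odd |
| $\mathrm O_{2m+1}(q)$ | | stabilisers of $1$-spaces |
| $\mathrm O^-_{2m}(q)$ | $m$ odd | $\mathrm{GU}_m(q)$ |
| | $m$ even | $\mathrm{GO}^-_m(q^2)$ |
| $\mathrm O^+_{2m}(q)$ | $m$ odd | all $\mathcal R_a$ |
| | $m$ even | the smaller of $\mathcal E_1$ and $\bigcup_{a\text{ even}}\mathcal R_a$ |

The order formulae give the following estimates, with absolute constants. We use them without further comment.

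| | Unitary | Symplectic | $\mathrm O^\pm_{2m}(q)$ |
|---|---|---|---|
| Number of totally singular subspaces | $O(q^{n^2/3})$ | $O(q^{(4m+1)^2/24})$ | $O(q^{2m^2/3})$ |
| Number of blocks of size $a$ | $\asymp q^{2a(n-a)}$ | $\asymp q^{4a(m-a)}$ | $\asymp q^{4a(m-a)}$ |
| Index of type $\mathrm{GU}_m(q)$ | | $\asymp q^{m^2+m}$ | $\asymp q^{m^2-m}$ |
| Index of other extension field subgroups of degree $k$ | $\asymp q^{n^2(1-1/k)}/k$ | $\asymp q^{2m^2(1-1/k)}/k$ | $\asymp q^{2m^2(1-1/k)}/k$ |

The last unitary entry also holds for linear groups. In addition, $\mathbb F_q^n$ has $O(q^{n^2/4})$ subspaces. Note that $q^e=o(q^{e'})$ provided that $e'-e$ is positive for each rank and tends to infinity with the rank.

**Lemma 3.3.** *Let $K$ be a maximal subgroup of $S$ of index at most $q^{9D/8}$, with $D$ as below.*

1. *Let $S=\mathrm U_n(q)$ with $n$ even, and $D=n^2/2$; or let $S$ be $\mathrm S_{2m}(q)$ with $q$ odd and $m$ even, or $\mathrm O^+_{2m}(q)$ with $m\geq5$, and $D=m^2$. Then $K$ is reducible, a subfield subgroup, the stabiliser of a decomposition of $V$ into two subspaces, or an extension field subgroup of degree $2$.*
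2. *Let $S$ be $\mathrm S_{2m}(q)$ with $q$ even, or $\mathrm O_{2m+1}(q)$, and $D=2m$. Then $K$ is parabolic, or $K\in\mathcal C(S)$, or $m=2$ and $K$ has type $\mathrm{Sp}_2(q)\wr\mathrm S_2$ or $\mathrm{Sp}_2(q^2)$.*

*Proof.* In each case $|K|^3\geq|S|$, and such subgroups are classified in [1]. With finitely many exceptions, the only non-geometric ones in our groups are ${}^2\mathrm B_2(q)$ in $\mathrm S_4(q)$, and $\mathrm G_2(q)$ in $\mathrm S_6(q)$ or $\mathrm O_7(q)$. Their indices are $\asymp q^5$ and $\asymp q^7$, respectively, and so are too large. The other geometric subgroups are excluded by their orders [19, Chapter 4]. ∎

We now construct the elements needed in addition to those of [8]. Let $V_1$ and $V_2$ be orthogonal blocks of sizes $a\le b$, where $a+b=n$ in the unitary case and $a+b=m$ otherwise. Let $C_i$ be a Singer subgroup on $V_i$, acting trivially on $V_i^\perp$, and put $T_a:=(C_1\times C_2)\cap\tilde S$.

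**Lemma 3.4.** *Let $S$ be as in Lemma 3.3, and suppose that $a\geq b/3$. Then there exists $s_a\in T_a$ such that $s_a^2$ has $n$ distinct eigenvalues, $s_a$ lies in no subfield subgroup, and $|\mathcal M(s_a)|=Q^{o(1)}$, uniformly in $a$.*

*Proof.* We have $|T_a|\asymp q^r$ and $q^a\to\infty$, and $T_a$ projects onto each $C_i$. The square of an element of $C_1$ has a repeated eigenvalue on $V_1$ only if it lies in a proper subfield of $\mathbb F_{q^{2a}}$ containing the scalars. This holds for $O(aq^{a/3})$ elements of $C_1$, and similarly for $C_2$.

For any other $x\in T_a$, the element $x^2$ has a repeated eigenvalue only if $a=b$ and its two components are Galois conjugate. This excludes at most $n(q^a+1)=o(|T_a|)$ further elements.

Each remaining $x$ has centraliser $T_a$ in $\tilde S$, and is conjugate to at most $n^2$ elements of $T_a$. So these elements meet $Q^{1-o(1)}$ conjugacy classes of $S$, each of size at least $|S|/|T_a|$.

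An almost simple group of Lie type of rank $r'$ over $\mathbb F_{q'}$ has $O(q'^{\,r'})$ conjugacy classes [9, Corollary 1.2]. Hence each subfield subgroup of $S$ has $O(Q^{2/3})$ classes. This includes the symplectic and orthogonal subgroups of unitary groups; for type $\mathrm{GO}_4^+(q)$, apply the bound to the two simple factors.

By [12], there are only $Q^{o(1)}$ classes of subfield subgroups. After discarding the conjugacy classes of elements that meet them, we are left with $Q^{-o(1)}|S|$ elements. Now apply Lemma 2.1. ∎

The subspaces stabilised by $s_a^2$ are the sums of some of $V_1$, $V_2$ and $(V_1+V_2)^\perp$. In particular, $s_a$ lies in no parabolic subgroup. If $V=V_1\perp V_2$, then $\{V_1,V_2\}$ is the only decomposition into two subspaces that $s_a$ stabilises.

The next lemma extends the count of extension field subgroups in [8, Theorem 2.14] to arbitrary block sizes.

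**Lemma 3.5.** *Let $S$ be $\mathrm S_{2m}(q)$ or $\mathrm O^+_{2m}(q)$.*

1. *If $a$ and $b$ are odd, then $T_a$ lies in two subgroups of type $\mathrm{GU}_m(q)$, not necessarily maximal.*
2. *If $a$ and $b$ are even, then $T_a$ lies in two subgroups of type $\mathrm{Sp}_m(q^2)$ or $\mathrm{GO}_m^+(q^2)$, respectively. In the orthogonal case these are not conjugate in $S$.*
3. *If $x\in T_a$ and $x^2$ has distinct eigenvalues, then $x$ lies in no extension field subgroups of degree $2$ other than those in (1) and (2).*

*Proof.* The algebra $A=\mathbb F_{q^{2a}}\times\mathbb F_{q^{2b}}$ acts on $V$. It has exactly two unital subalgebras isomorphic to $\mathbb F_{q^2}$, namely
$$F_1=\{(\lambda,\lambda)\mid\lambda\in\mathbb F_{q^2}\},\qquad F_2=\{(\lambda,\lambda^q)\mid\lambda\in\mathbb F_{q^2}\}.$$
The adjoint map fixes each $F_i$ pointwise if $a$ and $b$ are even, induces its field automorphism if both are odd, and otherwise preserves neither. In the first two cases, the normalisers of the $F_i$ have the stated types and contain $T_a$.

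If $x$ normalises a quadratic extension field $F\subseteq\mathrm{End}(V)$, then $F$ commutes with $x^2$, and so $F\subseteq A$. The field defining an extension field subgroup is closed under adjoints, so (3) follows.

It remains to prove non-conjugacy. The parity of the rank of $g-1$ defines a homomorphism $\mathrm{GO}(V)\to\mathbb Z/2\mathbb Z$ that is trivial on $\tilde S$. We may take the quadratic form on a block of size $e$ to be the trace of $v^{q^e+1}$ from $\mathbb F_{q^e}$ to $\mathbb F_q$. Then $\phi\colon v\mapsto v^q$ is an isometry of the block, and $\phi-1$ has odd rank $2e-1$.

The normaliser of $F_1$ in $\mathrm{GO}(V)$ is generated by $F_1$-linear maps and $\phi\oplus\phi$, all of which have even parity. However, $1\oplus\phi$ has odd parity and conjugates $F_1$ to $F_2$. So the two fields are not conjugate under $\tilde S$. Each $F_i$ is the centralising algebra of the soluble residual of its normaliser, so the normalisers are not conjugate either. ∎

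### 3.3. Classical groups

Suppose that $S$ is linear, unitary of odd dimension, symplectic, or orthogonal of minus type. A *Singer cycle* $s$ is a generator of an irreducible cyclic subgroup of maximal order. Every irreducible element of $S$ is conjugate into $\langle s\rangle$. We use the following fact, from [2] and the proof of [8, Proposition 2.11].

> $(*)$ The subgroups in $\mathcal M(s)$ are pairwise non-conjugate. Each is the normaliser of a subfield of prime degree in the field generated by $s$, or has type $\mathrm{GO}^-_{2m}(q)$ in $\mathrm S_{2m}(q)$ with $q$ even.

In particular, $|\mathcal M(s)|\le n=Q^{o(1)}$.

**Proposition 3.6.** *Theorem 2 holds for $\mathrm L_n(q)$, for $\mathrm U_n(q)$ with $n$ odd, for $\mathrm S_{2m}(q)$ with $mq$ odd, and for $\mathrm O^-_{2m}(q)$.*

*Proof.* Here $\mathcal C(S)$ is a single conjugacy class, which covers the irreducible elements. Unless $S$ is orthogonal, the set of all subspace stabilisers is negligible, and this completes the cover.

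Let $S=\mathrm O^-_{2m}(q)$. The stabilisers of $1$-spaces and of totally singular subspaces are negligible. By Lemma 3.2, any other reducible element has at least three blocks, the smallest of size $a\le m/3$. The number of blocks of size at most $m/3$ is $O(q^{8m^2/9})$. This is negligible if $m$ is even or $m\geq11$.

For $m\in\{5,7,9\}$, we have $4a(m-a)<m^2-m$ unless $(m,a)=(9,3)$. In that case there are three blocks of size $3$. The diagonal copy of $\mathbb F_{q^2}$ in $(\mathbb F_{q^6})^3$ then shows that the element lies in a subgroup of type $\mathrm{GU}_9(q)$, which belongs to $\mathcal C(S)$.

For the packing, give a Singer cycle $s$ the weight $W=|\mathcal C(S)|$. If $S=\mathrm S_6(q)$, then $\mathcal M(s)$ consists of two subgroups, of types $\mathrm{Sp}_2(q^3)$ and $\mathrm{GU}_3(q)$. Their indices are asymptotic to $q^{12}/3$ and $q^{12}/2$, and we let $\mathcal F$ be the union of their classes.

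Otherwise, let $\mathcal F=\mathcal C(S)$. By $(*)$, only the index condition in (P2) needs checking. In the linear and unitary cases, a prime divisor $k>k_0$ of $n$ satisfies $n^2(1/k_0-1/k)\geq n$. In the other cases, each further overgroup has odd degree, and so its index is at least a constant times $q^{4m^2/3}/m$. Both bounds suffice. ∎

**Proposition 3.7.** *Theorems 2 and 3 hold for $\mathrm S_{2m}(q)$ with $q$ even, and for $\mathrm O_{2m+1}(q)$.*

*Proof.* Let $s_+$ be the element $s_a$ of Lemma 3.4, with $a=\lfloor m/2\rfloor$.

**Case (a):** $S=\mathrm S_{2m}(q)$. The set $\mathcal C(S)$ consists of the stabilisers of the $q^{2m}$ quadratic forms that polarise to the symplectic form. It covers $S$, by [7].

Two forms fixed by the same element differ by the square of an invariant linear form. So an element without eigenvalue $1$ fixes exactly one. This form has plus type for $s_+$, and minus type for a Singer cycle $s_-$. Let the weight of $s_\pm$ be the number of forms of type $\pm$.

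If $m\geq3$, then Lemma 3.3(2) shows that this is a packing with $\mathcal F=\mathcal C(S)$. Proposition 2.4(2) gives $\omega(S)\geq q^{2m}\geq\sigma(S)$.

If $m=2$, then we add to $\mathcal F$ the subgroups of types $\mathrm{Sp}_2(q)\wr\mathrm S_2$ and $\mathrm{Sp}_2(q^2)$. By Lemma 3.5, $s_+$ lies in just one of these, of the first type. By $(*)$, $s_-$ lies in just one, of the second type. A graph automorphism maps the stabilisers of plus and minus forms to these two classes, respectively. So (P3) holds, and we have a packing of weight $q^4$.

**Case (b):** $S=\mathrm O_{2m+1}(q)$. Each element has eigenvalue $1$, so $\mathcal C(S)$ covers $S$.

The element $s_+$ fixes a unique $1$-space, whose orthogonal complement has plus type. Let $s_-$ be a Singer cycle of $\Omega^-_{2m}(q)$. Its only maximal overgroup is the stabiliser of a $1$-space whose complement has minus type, by the proof of [8, Proposition 2.12]. Weight each element by the length of the orbit of its fixed $1$-space.

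If $m$ is constant, then the singular $1$-spaces are negligible. By Lemma 3.3(2), the stabilisers of non-singular $1$-spaces give the required packing.

If $m\to\infty$, then write $V=U\perp U^\perp$, with $U^\perp$ a block of size $m-1$. Consider the elements of $\Omega(U)\times\Omega(U^\perp)$ that are regular unipotent on $U$ and irreducible on $U^\perp$. Each fixes a unique $1$-space, which is its only non-zero invariant totally singular subspace.

These elements meet at least a constant times $q^{m-1}/m$ conjugacy classes, and have centralisers of order $O(q^m)$. As $mq=Q^{o(1)}$, Lemma 2.1 provides one of them, $s_0$, with $|\mathcal M(s_0)|=Q^{o(1)}$. Let its weight be the number of singular $1$-spaces. Then $s_+,s_-,s_0$ form a packing with $\mathcal F=\mathcal C(S)$, and Proposition 2.4(2) gives $\omega(S)=\sigma(S)=|\mathcal C(S)|$. ∎

**Proposition 3.8.** *Theorem 2 holds for $\mathrm U_n(q)$ with $n$ even, and for $\mathrm S_{2m}(q)$ with $q$ odd and $m$ even.*

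*Proof.* Suppose first that $S$ is unitary. Then $|\mathcal C(S)|\asymp q^{n^2/2-2}$ if $4\mid n$, and $|\mathcal C(S)|\asymp q^{n^2/2}$ otherwise. The parabolic subgroups are negligible, and together with $\mathcal C(S)$ they cover $S$, by Lemma 3.2.

The classes $\mathcal R_a$ with $a<n/4$ are also negligible. Let $\mathcal F$ be the union of the others, and give each corresponding $s_a$ the weight $|\mathcal R_a|$. Unitary groups have no extension field subgroups of degree $2$. So by Lemmas 3.3 and 3.4, $s_a$ has a unique maximal overgroup of index at most $q^{9D/8}$, which lies in $\mathcal R_a$. This gives the required packing.

Now let $S$ be symplectic, and let $\mathcal E$ be the class of type $\mathrm{Sp}_m(q^2)$. Then $|\mathcal C(S)|\asymp|\mathcal E|\asymp q^{m^2}$. The parabolic subgroups and the classes $\mathcal R_a$ with $a\le m/3$ are negligible.

By Lemma 3.2, an element that these do not cover has one or two blocks. If it has one block, or two of even size, then it lies in a member of $\mathcal E$ (see Lemma 3.5). Otherwise, it lies in a member of $\mathcal R_a$ with $a$ odd. This gives the cover.

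Let $\mathcal F$ be the union of $\mathcal E$ and the classes $\mathcal R_a$ with $a\geq m/4$ odd. Give a Singer cycle the weight $|\mathcal E|$, and $s_a$ the weight $|\mathcal R_a|$. By $(*)$, the Singer cycle lies in one member of $\mathcal E$, and its other overgroups have odd degree.

By Lemmas 3.3–3.5, $s_a$ lies in one member of $\mathcal R_a$. Its other maximal overgroups either have index greater than $q^{9m^2/8}$, or have type $\mathrm{GU}_m(q)$ and index $\asymp q^{m^2}Q$. We again have a packing of weight $(1-o(1))|\mathcal C(S)|$. ∎

The remaining groups are those of plus type. Here our elements may lie in three maximal subgroups of comparable index.

**Proposition 3.9.** *Theorem 2 holds for $\mathrm O^+_{2m}(q)$.*

*Proof.* We have $|\mathcal C(S)|\asymp q^{m^2-j}$, where $j=0$ if $4\mid m$, $j=1$ if $m$ is odd, and $j=4$ otherwise. Hence the following are negligible:

- the parabolic subgroups and the stabilisers of $1$-spaces;
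- the subgroups of type $\mathrm{GU}_m(q)$;
- the classes $\mathcal R_a$ with $a\le m/4$.

By Lemma 3.2, an element that these do not cover has exactly two blocks. So it is conjugate into some $T_a$.

If $m$ is odd, then $\mathcal C(S)$ covers these elements. Let $\mathcal F$ be the union of the $\mathcal R_a$ with $a\geq m/4$, and give $s_a$ the weight $|\mathcal R_a|$. Since $a$ and $m-a$ have opposite parities, Lemmas 3.3–3.5 show that this is a packing.

Suppose now that $m$ is even. By Lemma 3.5, the elements still to be covered have $a$ even, and each lies both in a member of $\mathcal E_1$ and in a member of $\mathcal R_a$. So $\mathcal C(S)$ covers them.

Let $I$ be the set of even $a$ with $m/4\le a\le m/2$, and put
$$\mathcal F:=\mathcal E_1\cup\mathcal E_2\cup\bigcup_{a\in I}\mathcal R_a,\qquad R:=\sum_{a\in I}|\mathcal R_a|,\qquad W:=\min\{R,|\mathcal E_1|\}.$$
Then $W\sim|\mathcal C(S)|$.

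If $m\geq6$, then Lemmas 3.3–3.5 show that $s_a$ lies in exactly one member of each of $\mathcal R_a$, $\mathcal E_1$ and $\mathcal E_2$. Its other maximal overgroups have index greater than $q^{9m^2/8}$.

If $m=4$, then $I=\{2\}$, and we take $s_2$ to be the element of [8, Theorem 2.14]. For $q\geq7$, that theorem states that this element has exactly three maximal overgroups, one in each of these classes.

In both cases (P1) and (P2) hold. Give $s_a$ the weight $W|\mathcal R_a|/R$. This is at most $|\mathcal R_a|$, and the weights sum to $W\le|\mathcal E_1|=|\mathcal E_2|$. Thus (P3) holds too. ∎

This completes the proofs of Theorems 1, 2 and 3.

## 4. The rate of convergence

In this section we prove Theorem 4. Let $S=\mathrm U_4(q)=\mathrm{SU}_4(q)$, with $q=2^f\geq4$. A *line* is a totally singular $2$-space of the natural module $V$. The numbers of non-degenerate $1$-spaces and of lines are, respectively,
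$$N_1=q^3(q-1)(q^2+1),\qquad N_2=(q+1)(q^3+1).$$

Let $U$ be the natural module for $S\cong\Omega^-_6(q)$. Lines of $V$ correspond to singular $1$-spaces of $U$, and two lines meet exactly when the corresponding $1$-spaces are orthogonal. The module $U$ has $q^2(q^3+1)$ non-singular $1$-spaces.

**Lemma 4.1.** *We have $\sigma(S)\le N_1+N_2$ and $\omega(S)\le N_1+N_2-(q^3+1)/2$.*

*Proof.* We first show that each $g\in S$ fixes a line or a non-degenerate $1$-space. If $g$ fixes no non-zero totally singular subspace, then Lemma 3.2 gives an invariant block of size $1$. So suppose that $g$ fixes a singular $1$-space $Y$, but no line.

Then $g$ has two distinct eigenvalues of norm $1$ on $Y^\perp/Y$. Its eigenvalues on $Y$ and $V/Y^\perp$ are $\lambda$ and $\lambda^{-q}$, which coincide if $\lambda$ has norm $1$. Thus $g$ has a simple eigenvalue of norm $1$, whose eigenspace is non-degenerate. This proves the first inequality.

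Next, suppose that $g$ fixes exactly one singular $1$-space of $U$. The eigenvalue on it is $1$, since otherwise its inverse would give a second such space. Elements of $\Omega_6^-(q)$ have fixed spaces of even dimension, so $g$ also fixes at least $q$ non-singular $1$-spaces of $U$.

Assign weight $1$ to each non-degenerate $1$-space of $V$, weight $1/2$ to each singular $1$-space of $U$, and weight $1/(2q)$ to each non-singular $1$-space of $U$. We have shown that every element fixes spaces of total weight at least $1$. No space is fixed by two elements of a pairwise generating set. Therefore
$$\omega(S)\le N_1+\frac{N_2}2+\frac{q(q^3+1)}2=N_1+N_2-\frac{q^3+1}2.\qquad∎$$

**Lemma 4.2.** *We have $\sigma(S)\geq N_1+N_2-(q+1)$.*

*Proof.* Let $\mathcal D$ be a cover by $\sigma(S)$ maximal subgroups. These subgroups are listed in [4, Tables 8.10 and 8.11].

Each non-degenerate $1$-space is fixed by an element of order $q^3+1$ that is irreducible on its orthogonal complement. A primitive prime divisor of $2^{6f}-1$ shows that this element lies in no other maximal subgroup. So $\mathcal D$ contains all $N_1$ stabilisers of such spaces.

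Now let $A$ and $B$ be lines with $V=A\oplus B$. There is an element of order $(q^2+1)(q-1)$ whose only proper non-zero invariant subspaces are $A$ and $B$. A primitive prime divisor of $2^{4f}-1$ shows that each of its maximal overgroups stabilises a line or a pair of complementary lines, or is $\mathrm{Sp}_4(q)$. The last group has no element of this order. As the order is odd, $\mathcal D$ contains the stabiliser of $A$, of $B$, or of $\{A,B\}$.

Suppose that $u$ lines have stabilisers outside $\mathcal D$, and that there are $e$ complementary pairs among them. Then $|\mathcal D|\geq N_1+N_2-u+e$.

Deleting one line from each such pair leaves at least $u-e$ pairwise intersecting lines. The corresponding $1$-spaces span a totally singular subspace of $U$, which has dimension at most $2$. Hence $u-e\le q+1$. ∎

*Proof of Theorem 4.* The two lemmas give $\sigma(S)-\omega(S)\geq(q^3-2q-1)/2$ and $\sigma(S)\sim q^6$. Since $P(S)=N_2\sim q^4$ by [19, Table 5.2.A], we obtain
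$$P(S)\left(1-\frac{\omega(S)}{\sigma(S)}\right)\geq\left(\tfrac12-o(1)\right)q.\qquad∎$$
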